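\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Double Counting \& van der Geer--van der Vlugt curves]
{Double Counting and the $L$-polynomials of van der Geer--van der Vlugt curves in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ito, Takeuchi and Tsushima expressed the Frobenius eigenvalues of van der Geer--van der Vlugt curves in characteristic $2$ through a factorization of additive polynomials. Their proof uses the $\ell$-adic cohomology of sheaves attached to a Lang torsor. In this article, we obtain their formula by summing one identity over a finite field in two orders. The argument is elementary, and it also works without their rationality hypothesis. As applications, we give short proofs of their description of the maximal and minimal twists and of their classification of the extremal curves.
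\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a power of $2$, let $q=2^s$ be a power of $p$, and let $\F$ be an algebraic closure of $\F_q$. A polynomial
\begin{equation}\label{R}
R(x)=\sum_{i=0}^e a_ix^{p^i}\in\F_q[x]\qquad(e\geq1,\ a_e\neq0)
\end{equation}
determines the \emph{van der Geer--van der Vlugt curve} $C_R\colon y^p-y=xR(x)$, with smooth projective model $\overline{C}_R$. We are interested in its $L$-polynomial
\begin{equation}\label{L}
L(\overline{C}_R/\F_q,T)=\exp\Biggl(\sum_{n\geq1}\bigl(|\overline{C}_R(\F_{q^n})|-q^n-1\bigr)\frac{T^n}{n}\Biggr).
\end{equation}
This is the numerator of the zeta function, or equivalently $\det(1-{\rm Fr}_qT\mid H^1(\overline{C}_{R,\F},\Ql))$, where ${\rm Fr}_q$ is the geometric Frobenius and $\ell$ is an odd prime.

These curves were studied by means of quadratic forms in \cite{BP,GV}. In \cite{TT}, their cohomology was decomposed under a Heisenberg group, and in \cite{ITT0} the resulting eigenvalues were computed in characteristic $2$. In \cite{ITT1}, Ito, Takeuchi and Tsushima found a simpler formula, with a proof that avoids the Heisenberg group; see \cite{ITT2} for the analogue in odd characteristic. That proof, the simplest one known to us, is still cohomological. It constructs sheaves from the Lang torsor of the Witt vectors of length two, decomposes a direct image into such sheaves, and shows that each summand has one-dimensional cohomology. The last step rests, through \cite{TT}, on the Grothendieck--Ogg--Shafarevich formula.

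In this article, we prove the formula of \cite{ITT1} directly from \eqref{L}. The tools are the orthogonality of additive characters and unique factorization in $\F_2[X]$.

\medskip

To state the results, we recall the setting of \cite{ITT1}. For $F(x)=\sum_{i=0}^eb_ix^{p^i}\in\F_q[x]$, put
\[
F^\ast(x):=\sum_{i=0}^e(b_ix)^{p^{-i}},\qquad W_F^\ast:=\{v\in\F\mid F^\ast(v)=0\}.
\]
Three conditions on $F$ will appear:
\begin{enumerate}
\item[(i)] $e\geq1$ and $b_0b_e\neq0$;
\item[(ii)] $F^\ast(1)=0$;
\item[(iii)] $W_F^\ast\subset\F_q$.
\end{enumerate}
With both sums taken over $0\leq i<j\leq e$, put
\begin{equation}\label{data}
R_F(x):=\sum_{i<j}(b_ib_j)^{p^{-i}}x^{p^{j-i}},\quad
\gamma_F:=\sum_{i<j}b_i^{p^{-i}}b_j^{p^{-j}},\quad
\alpha_F(z):=\gamma_F+F^\ast(z)^2.
\end{equation}
For $t\in\F_q$, the curve attached to $R_{F,t}(x):=R_F(x)+\alpha_F(t)x$ is written $D_{F,t}$.

\subsection{The Formula for the $L$-polynomial}

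For a field $k$ of characteristic $2$, the additive group $W_2(k)$ of Witt vectors of length two is the set $k^2$ with the law
\[
(a,b)+(c,d)=(a+c,\,b+d+ac).
\]
The group $W_2(\F_2)$ is cyclic of order $4$. Let $\xi$ be its character with $\xi(1,0)=\sqrt{-1}$, so that $\xi(0,1)=-1$. For $r=2^m$ and $x\in\F_r$, put
\begin{equation}\label{Qdef}
Q_r(x):=\xi\Biggl(\sum_{j=0}^{m-1}(x^{2^j},0)\Biggr),\qquad
\psi_r(x):=(-1)^{\Tr_{r/2}(x)}.
\end{equation}
The sum lies in $W_2(\F_2)$, since squaring the coordinates permutes its terms. The main theorem \cite[Theorem 1.1]{ITT1} reads as follows.

\begin{theorem}[Theorem \ref{main}]\label{main intro}
If $F$ satisfies \textup{(i)--(iii)} and $t\in\F_q$, then
\[
L(\overline{D}_{F,t}/\F_q,T)=\prod_{v\in W_F^\ast}(1-\tau_vT)^{p-1},\qquad
\tau_v:=Q_q(t+v)^{-1}(-1-\sqrt{-1})^{s}.
\]
\end{theorem}

Our approach is to turn the twisting parameter into a variable of summation. Over every finite extension $\F_r$ of $\F_q$, one has
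\[
Q_r(z+F(x))=Q_r(z)\,\psi_r\bigl(xR_F(x)+\alpha_F(z)x^2\bigr).
\]
After a rearrangement, we sum this identity over $(x,z)\in\F_r^2$. Summing first over $z$ gives a Gauss sum times the character sum that counts the points of $D_{F,t}$. Summing first over $x$ leaves only those $z$ with $\alpha_F(z)=\alpha_F(t)$, and these are the elements $t+v$ of the theorem. This computation does not use (iii), so it also gives the $L$-polynomial when (iii) fails; see Corollary \ref{orbits}.

\subsection{Applications to Extremal Curves}

A smooth projective curve of genus $g$ is \emph{$\F_q$-maximal} if it has $q+1+2g\sqrt q$ points over $\F_q$, and \emph{$\F_q$-minimal} if it has $q+1-2g\sqrt q$. In either case it is \emph{$\F_q$-extremal}. For $g>0$, this requires $s$ to be even. For even $s$ and $F$ satisfying (i)--(iii), put $\varepsilon:=(\sqrt{-1})^{s/2}$ and
\begin{align*}
S_F&:=\{t\in\F_q\mid Q_q(v)=\psi_q(tv)\text{ for all }v\in W_F^\ast\},\\
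S_{F,\pm}&:=\{t\in S_F\mid Q_q(t)=\pm\varepsilon\}.
\end{align*}
The same double count, together with the triangle inequality, gives \cite[Theorem 1.2]{ITT1}.

\begin{theorem}[Theorem \ref{twists}]\label{twists intro}
In this setting, let $R(x)=R_F(x)+ax$ with $a\in\F_q$. Then $\overline{C}_R$ is $\F_q$-maximal exactly when $a\in\alpha_F(S_{F,-})$, and $\F_q$-minimal exactly when $a\in\alpha_F(S_{F,+})$.
\end{theorem}

In Theorem \ref{recipe}, we also recover the classification of all extremal curves $\overline{C}_R$ given in \cite[Theorem 1.3]{ITT1}. This requires constructing $F$ from $R$. We do so by a division with remainder, in place of the symplectic pairing used there.

\subsection{Relation to Earlier Work}

The two theorems above and the data \eqref{data} are due to Ito, Takeuchi and Tsushima. So is the identity that we sum: Lemma \ref{identity} is the numerical form of the Witt vector congruences in \cite[Lemma 4.6 and the proof of Proposition 4.11]{ITT1}. A special case of Proposition \ref{double} is \cite[Corollary 4.13]{ITT1}, which is deduced there from the cohomological results. Our contribution is to prove that proposition first, by a variant of completing the square, and to derive the theorems from it.

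The function $Q_r$ is familiar from the theory of quaternary codes \cite{HKCSS}. The value of its Gauss sum is known; see \cite[Corollary 3.6]{ITT1}, and \cite{CMRSS} for the closely related count of field elements with given trace and subtrace. We evaluate it by Weil's argument for the Hasse--Davenport relation \cite{We}, applied to a character of the type studied by Hayes \cite{Ha}. All of these ingredients are proved below.

\subsection*{Organization}
Section \ref{gauss} treats the function $Q_r$. Theorem \ref{main intro} is proved in Subsection \ref{proof}, and the rest of the article is not needed for it. Subsection \ref{supplement} removes condition (iii) and recovers the cohomological form of the theorem. Section \ref{extremal} contains the applications.

\subsection*{Notation}
We write $\Tr_{r/p}$ for the trace from $\F_r$ to $\F_p$. All character values lie in $\mathbb{Q}(\sqrt{-1})$, which we embed in $\C$. The sum $\sum_{x\in\F_r}\psi_r(cx)$ equals $r$ for $c=0$ and vanishes for $c\in\F_r^\times$. Since $\psi_r(x^2)=\psi_r(x)$, every $f(x)=\sum_ic_ix^{p^i}\in\F_r[x]$ and its adjoint $f^\ast(x)=\sum_i(c_ix)^{p^{-i}}$ satisfy
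\begin{equation}\label{adj}
\psi_r(zf(x))=\psi_r(xf^\ast(z))\qquad(x,z\in\F_r).
\end{equation}
A map $f(x)=\sum_{i=m}^nc_ix^{p^i}$ with $m,n\in\mathbb{Z}$ and $c_mc_n\neq0$ is surjective on $\F$, and its kernel has order $p^{n-m}$, because $f(x)^{p^{-m}}$ is a separable polynomial of that degree. In particular, $|W_F^\ast|=p^e$ under (i).

\section{The Gauss Sum of $Q_r$}\label{gauss}

In this section, $r=2^m$ with $m\geq1$.

\begin{lemma}\label{rules}
For $x,y\in\F_r$ and $n\geq1$, we have
\[
Q_r(x+y)=Q_r(x)Q_r(y)\psi_r(xy),\qquad Q_r(x^2)=Q_r(x),\qquad Q_{r^n}(x)=Q_r(x)^n.
\]
\end{lemma}
\begin{proof}
The first equality comes from $(x+y,0)=(x,0)+(y,0)+(0,xy)$. In the sum \eqref{Qdef}, replacing $x$ by $x^2$ permutes the terms, and replacing $r$ by $r^n$ repeats each term $n$ times.
\end{proof}

\begin{lemma}\label{G}
The sum $G_r:=\sum_{x\in\F_r}Q_r(x)$ equals $-(-1-\sqrt{-1})^m$. In particular, $G_r\overline{G_r}=r$.
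\end{lemma}
\begin{proof}
To a monic polynomial $f=X^d+c_1X^{d-1}+c_2X^{d-2}+\cdots\in\F[X]$, attach the vector $(c_1,c_2)\in W_2(\F)$, where $c_j=0$ for $j>d$. Multiplying polynomials adds these vectors. Hence $\lambda(f):=\xi(c_1,c_2)$ is completely multiplicative on the monic polynomials in $\F_2[X]$. For the same reason, if $x\in\F_r$ has minimal polynomial $P$ over $\F_2$, then
\[
Q_r(x)=\lambda\Biggl(\prod_{j=0}^{m-1}(X+x^{2^j})\Biggr)=\lambda(P)^{m/\deg P}.
\]
Thus $G_{2^m}=\sum_{\deg P\mid m}(\deg P)\lambda(P)^{m/\deg P}$, where $P$ runs over monic irreducible polynomials. By unique factorization,
\[
\exp\Biggl(\sum_{m\geq1}G_{2^m}\frac{T^m}{m}\Biggr)
=\prod_P\bigl(1-\lambda(P)T^{\deg P}\bigr)^{-1}
=\sum_{f\text{ monic}}\lambda(f)T^{\deg f}.
\]
In each degree $\geq2$ the terms cancel in pairs, since changing $c_2$ changes the sign of $\lambda(f)$. The remaining polynomials $1$, $X$, $X+1$ contribute $1+(1+\sqrt{-1})T$. Taking logarithms gives the result.
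\end{proof}

\section{Computation of the $L$-polynomial}

\subsection{The Double Count}\label{proof}

Let $\F_r$ be a finite extension of $\F_q$. For $R$ as in \eqref{R}, put
\[
\Sigma_r(R):=\sum_{x\in\F_r}\psi_r(xR(x)).
\]
Since $xR(x)$ has odd degree $p^e+1$, the smooth curve $C_R$ is geometrically connected, it has exactly one point at infinity, and $\overline{C}_R$ has genus $p^e(p-1)/2$; see \cite[Proposition 6.4.1]{St}. The following count is standard.

\begin{lemma}\label{count}
We have $|\overline{C}_R(\F_r)|=r+1+(p-1)\Sigma_r(R)$.
\end{lemma}
\begin{proof}
For $w\in\F_r$, the equation $y^p-y=w$ has $p$ solutions in $\F_r$ if $\Tr_{r/p}(w)=0$, and none otherwise. So it has $\sum_{c\in\F_p}\psi_r(c^2w)$ solutions. Take $w=xR(x)$ and sum over $x$. The term $c=0$ gives $r$. Each other term gives $\Sigma_r(R)$, since $c^2xR(x)=(cx)R(cx)$.
\end{proof}

For the rest of this section, $F$ satisfies (i) and (ii). Note that $R_F$ has degree $p^e$, with leading coefficient $b_0b_e$.

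\begin{lemma}\label{identity}
For $x,z\in\F_r$, we have
\[
Q_r(z+F(x))=Q_r(z)\,\psi_r\bigl(xR_F(x)+\alpha_F(z)x^2\bigr).
\]
\end{lemma}
\begin{proof}
Lemma \ref{rules} gives $Q_r(\sum_ix_i)=\psi_r(\sum_{i<j}x_ix_j)\prod_iQ_r(x_i)$ by induction. Apply this to $F(x)=\sum_ib_ix^{p^i}$ and to $0=F^\ast(1)x=\sum_ib_i^{p^{-i}}x$. We get
\begin{align*}
Q_r(F(x))&=\psi_r(xR_F(x))\prod_iQ_r\bigl(b_ix^{p^i}\bigr),\\
1&=\psi_r(\gamma_Fx^2)\prod_iQ_r\bigl(b_i^{p^{-i}}x\bigr).
\end{align*}
In the first line, we have replaced each cross term $b_ib_jx^{p^i+p^j}$ by its $p^i$-th root, which does not affect $\psi_r$. The two products agree factor by factor, because $Q_r$ is invariant under squaring. Hence $Q_r(F(x))=\psi_r(xR_F(x)+\gamma_Fx^2)$. Finally, multiply this by $Q_r(z)\psi_r(zF(x))$, and note that $\psi_r(zF(x))=\psi_r(F^\ast(z)^2x^2)$ by \eqref{adj}.
\end{proof}

\begin{proposition}\label{double}
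Let $R(x)=R_F(x)+ax$ with $a\in\F_q$. Then
\[
\Sigma_r(R)=G_r\sum_{z\in\F_r,\ \alpha_F(z)=a}Q_r(z)^{-1}.
\]
\end{proposition}
\begin{proof}
Since $\psi_r$ takes the values $\pm1$, Lemma \ref{identity} can be written as
\[
\psi_r(xR(x))\,Q_r(z+F(x))^{-1}=Q_r(z)^{-1}\,\psi_r\bigl((a+\alpha_F(z))x^2\bigr).
\]
Sum over $(x,z)\in\F_r^2$. On the left, $z+F(x)$ runs over $\F_r$ for each fixed $x$, so the total is $\Sigma_r(R)\overline{G_r}$. On the right, $x^2$ runs over $\F_r$ for each fixed $z$, so the total is $r\sum_{\alpha_F(z)=a}Q_r(z)^{-1}$. Now use $r=G_r\overline{G_r}$.
\end{proof}

\begin{theorem}\label{main}
Assume also \textup{(iii)}, and let $t\in\F_q$. Then
\[
L(\overline{D}_{F,t}/\F_q,T)=\prod_{v\in W_F^\ast}(1-\tau_vT)^{p-1},\qquad
\tau_v=Q_q(t+v)^{-1}(-1-\sqrt{-1})^{s}.
\]
\end{theorem}
\begin{proof}
The solutions of $\alpha_F(z)=\alpha_F(t)$ form the coset $t+W_F^\ast$, which lies in $\F_q$. On this coset we have $Q_{q^n}=Q_q^n$, and $G_{q^n}=-(-1-\sqrt{-1})^{sn}$ by Lemma \ref{G}. Hence Lemma \ref{count} and Proposition \ref{double} give
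\[
|\overline{D}_{F,t}(\F_{q^n})|-q^n-1=-(p-1)\sum_{v\in W_F^\ast}\tau_v^n\qquad(n\geq1).
\]
Substituting this into \eqref{L} proves the theorem.
\end{proof}

\subsection{Supplement}\label{supplement}

Proposition \ref{double} does not require the solutions of $\alpha_F(z)=a$ to lie in $\F_q$. It therefore gives a more general formula.

\begin{corollary}\label{orbits}
Assume only \textup{(i)} and \textup{(ii)}, and let $R(x)=R_F(x)+ax$ with any $a\in\F_q$. Then
\[
L(\overline{C}_R/\F_q,T)=\prod_z\Bigl(1-Q_{q^{d(z)}}(z)^{-1}(-1-\sqrt{-1})^{sd(z)}\,T^{d(z)}\Bigr)^{p-1},
\]
where $z$ runs over the solutions of $\alpha_F(z)=a$ in $\F$ up to conjugacy over $\F_q$, and $d(z):=[\F_q(z):\F_q]$.
\end{corollary}
\begin{proof}
Write the factor belonging to $z$ as $(1-\beta T^d)^{p-1}$. The $d$ conjugates of $z$ lie in $\F_{q^n}$ exactly when $d\mid n$. In that case, their total contribution to $\Sigma_{q^n}(R)$ in Proposition \ref{double} is $-d\beta^{n/d}$, by Lemmas \ref{rules} and \ref{G}. By Lemma \ref{count}, they therefore contribute $(p-1)\log(1-\beta T^d)$ to the series in \eqref{L}.
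\end{proof}

\begin{example}
Let $p=q=2$ and $F(x)=x^2+x$, so that $R_F(x)=x^2$ and $\alpha_F(z)=z^2+z+1$. For $a=1$, the solutions are $0$ and $1$, and we obtain $1+2T+2T^2$ for the curve $y^2+y=x^3+x^2$. For $a=0$, there is one conjugate pair in $\F_4$, with $Q_4(z)=\xi(1,1)=-\sqrt{-1}$. We obtain $1+2T^2$ for the curve $y^2+y=x^3$.
\end{example}

\begin{remark}
In \cite[Theorem 4.12]{ITT1}, the formula is accompanied by statements on the cohomology of certain sheaves. These can be recovered afterwards from standard facts. In the setting of Theorem \ref{main}, the sheaf $\mathcal{L}_v$ attached there to $v\in W_F^\ast$ is smooth of rank one on $\A^1_{\F_q}$, and its trace at $x\in\F_{q^n}$ is
\[
Q_{q^n}(x)\psi_{q^n}((t+v)x)=Q_{q^n}(x+t+v)\,Q_q(t+v)^{-n}.
\]
These traces sum to $-\tau_v^n$. As $|\tau_v|=\sqrt q<q$, the sheaf is not geometrically constant, so only its $H^1_c$ can be nonzero. By the trace formula, ${\rm Fr}_q^n$ has trace $\tau_v^n$ on $H^1_c(\A^1_\F,\mathcal{L}_v)$ for all $n\geq1$. Hence this space is a line with eigenvalue $\tau_v$. Moreover, $H^1_c(D_{F,t,\F},\Ql)=H^1(\overline{D}_{F,t,\F},\Ql)$, as there is one point at infinity, and Frobenius acts semisimply on $H^1$ of a smooth projective curve (see \cite{Ta}). So Theorem \ref{main} yields an ${\rm Fr}_q$-equivariant isomorphism
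\[
H^1_c(D_{F,t,\F},\Ql)\cong\bigoplus_{v\in W_F^\ast}H^1_c(\A^1_\F,\mathcal{L}_v)^{\oplus(p-1)}.
\]
\end{remark}

\section{Maximal and Minimal Curves}\label{extremal}

\subsection{Extremal Twists}

The next result needs only the count over $\F_q$ itself.

\begin{theorem}\label{twists}
Assume that $s$ is even and that $F$ satisfies \textup{(i)--(iii)}. Let $R(x)=R_F(x)+ax$ with $a\in\F_q$.
\begin{enumerate}
\item If $a\notin\alpha_F(\F_q)$, then $\overline{C}_R$ is not $\F_q$-extremal.
\item If $a=\alpha_F(t)$ with $t\in\F_q$, then $\overline{C}_R$ is $\F_q$-extremal, $\F_q$-maximal, or $\F_q$-minimal exactly when $t$ lies in $S_F$, $S_{F,-}$, or $S_{F,+}$, respectively.
\end{enumerate}
In particular, $S_F=S_{F,-}\sqcup S_{F,+}$, and Theorem \ref{twists intro} holds.
\end{theorem}
\begin{proof}
By Lemma \ref{count}, the curve is maximal when $\Sigma_q(R)=p^e\sqrt q$, minimal when $\Sigma_q(R)=-p^e\sqrt q$, and otherwise not extremal. In case (1), Proposition \ref{double} gives $\Sigma_q(R)=0$. In case (2), since $G_q=-\varepsilon\sqrt q$, it gives
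\[
\Sigma_q(R)=-\sqrt q\sum_{v\in W_F^\ast}\varepsilon\,Q_q(t+v)^{-1}.
\]
This sum is real and has $p^e$ terms of absolute value $1$. So the curve is extremal if and only if $Q_q(t+v)=Q_q(t)$ for all $v\in W_F^\ast$. By Lemma \ref{rules}, this means that $t\in S_F$. In that case $\Sigma_q(R)=-\varepsilon Q_q(t)^{-1}p^e\sqrt q$, which determines the sign.
\end{proof}

\subsection{Factorization by Division with Remainder}

Let $R$ be as in \eqref{R}, and let $V$ be the kernel of $R+R^\ast$ on $\F$. It has order $p^{2e}$. We first recall a classical computation (cf.\ \cite[Section 5]{GV}).

\begin{lemma}\label{square}
If $\overline{C}_R$ is $\F_q$-extremal, then $V\subset\F_q$. If $V\subset\F_q$ and $\overline{C}_R$ is not $\F_q$-extremal, then $|C_R(\F_q)|=q$.
\end{lemma}
\begin{proof}
Put $\chi(x):=\psi_q(xR(x))$. By \eqref{adj}, for $x,u\in\F_q$ we have
\[
\chi(x+u)=\chi(x)\chi(u)\psi_q\bigl(x(R+R^\ast)(u)\bigr).
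\]
Hence $\chi$ restricts to a character of $V\cap\F_q$, and
\[
\Sigma_q(R)^2=\sum_{u,x\in\F_q}\chi(x)\chi(x+u)=q\sum_{u\in V\cap\F_q}\chi(u)
\]
is either $0$ or $q|V\cap\F_q|$. Both claims follow from Lemma \ref{count}, by which extremality means $\Sigma_q(R)^2=q|V|$.
\end{proof}

Let $\sigma$ be the map $x\mapsto x^p$ on $\F$. The finite sums $\sum_{i\in\mathbb{Z}}c_i\sigma^i$ with $c_i\in\F_q$ form a ring under composition, and the adjoint $(c\sigma^i)^\ast=\sigma^{-i}c$ is an anti-involution of this ring. The \emph{degree} of a nonzero element is the largest exponent of $\sigma$ occurring in it.

The following factorization is obtained in \cite[Corollary 2.10]{ITT1} from a maximal isotropic subspace of $\ker E$. We instead remove one root at a time, in the spirit of the successive quotients of curves in \cite[Section 9]{GV}.

\begin{lemma}\label{factor}
Let $E=E^\ast$ be a nonzero element of degree $e\geq0$ with $\ker E\subset\F_q$. Then $E=F^\ast F$ for some $F=\sum_{i=0}^eb_i\sigma^i$ with $b_i\in\F_q$ and $b_0b_e\neq0$.
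\end{lemma}
\begin{proof}
If $e=0$, then $E\in\F_q^\times$, and we take its square root. Let $e\geq1$. Choose a nonzero $u\in\ker E$ and put $f:=\sigma+u^{p-1}$, so that $f(u)=0$.

For $d\geq1$ and $b\in\F_q^\times$, let $H=b$ if $d=1$, and $H=b\sigma^{d-1}+\sigma^{1-d}b$ otherwise. Then $H$ and $f^\ast Hf$ are self-adjoint, and the latter has leading term $u^{p-1}b\sigma^d$. By subtracting such elements, we can remove all terms of positive degree from $E$. The remainder is self-adjoint, hence constant. Thus
\[
E=f^\ast E_1f+c,
\]
where $c\in\F_q$ and $E_1=E_1^\ast$ has degree $e-1$. Evaluating at $u$ gives $c=0$. Since $f$ is surjective, $\ker E_1=f(\ker E)\subset\F_q$. By induction $E_1=F_1^\ast F_1$, and we take $F=F_1f$.
\end{proof}

\begin{corollary}\label{exists}
If $V\subset\F_q$, then $R(x)=R_F(x)+a_0x$ for some $F$ satisfying \textup{(i)--(iii)}, and $s$ is even.
\end{corollary}
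\begin{proof}
Lemma \ref{factor} gives an $F$ satisfying (i) with
\[
R+R^\ast=F^\ast F=\sum_{i,j}(b_ib_j)^{p^{-i}}\sigma^{j-i}.
\]
The terms of positive degree give $R(x)=R_F(x)+a_0x$, and those of degree zero give $F^\ast(1)^2=0$. As $F$ is surjective, $W_F^\ast=F(V)\subset\F_q$. In particular, $1=F(u)$ for some $u\in\F_q$, and so $(-1)^s=\psi_q(F(u))=\psi_q(uF^\ast(1))=1$.
\end{proof}

Theorem \ref{twists}, Lemma \ref{square} and Corollary \ref{exists} together give every assertion of \cite[Theorem 5.11]{ITT1}, which is the detailed form of Theorem \ref{twists intro}.

\subsection{Classification of Extremal Curves}

Assume that $s$ is even. Let $W\subset\F_q$ be an $\F_p$-subspace of dimension $e$ containing $1$. Its root polynomial has the form $\prod_{v\in W}(x-v)=\sum_{i=0}^ec_ix^{p^i}$ by \cite[Theorem 3.52]{LN}, and $c_0\neq0$ since the roots are simple. Put $F_W(x):=\sum_{i=0}^ec_i^{p^{-i}}x^{p^{e-i}}$. Then
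\[
F_W^\ast(x)^{p^e}=\prod_{v\in W}(x-v),
\]
so $F_W$ satisfies (i)--(iii) and $\ker F_W^\ast=W$. We call a pair $(W,t)$ with $t\in\F_q$ \emph{admissible} if $Q_q(v)=\psi_q(tv)$ for all $v\in W$.

\begin{theorem}\label{recipe}
With this notation, we have the following.
\begin{enumerate}
\item For an admissible pair $(W,t)$, we have $Q_q(t)=\pm\varepsilon$. The curve $\overline{D}_{F_W,t}$ is $\F_q$-maximal if $Q_q(t)=-\varepsilon$, and $\F_q$-minimal if $Q_q(t)=\varepsilon$.
\item Let $R$ be as in \eqref{R}, with $\overline{C}_R$ extremal over $\F_q$. Then, for some admissible pair $(W,t)$ and some $b\in\F_q^\times$, the map $(x,y)\mapsto(bx,y)$ is an isomorphism $C_R\to D_{F_W,t}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Theorem \ref{twists} to $F_W$.

(2) By Lemma \ref{square}, Corollary \ref{exists} and Theorem \ref{twists}, we have $R=R_{F,t}$, where $F$ satisfies (i)--(iii) and $t\in S_F$. Put $W:=W_F^\ast$ and $b:=b_0$. The pair $(W,t)$ is admissible. The polynomials $F^\ast(x)^{p^e}$ and $(bF_W^\ast(x))^{p^e}$ have degree $p^e$, the same leading coefficient, and the same $p^e$ roots. Hence $F^\ast=bF_W^\ast$, that is, $F(x)=F_W(bx)$. Substituting this into \eqref{data} gives $R_F(x)=bR_{F_W}(bx)$ and $\alpha_F=b^2\alpha_{F_W}$. Therefore $xR(x)=(bx)R_{F_W,t}(bx)$, as required.
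\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
R.~Blache and T.~Pierre,
\textit{Zeta functions of quadratic Artin--Schreier curves in characteristic two},
Acta Arith.\ \textbf{207} (2023), No.~1, 39--56.

\bibitem{CMRSS}
K.~Cattell, C.~R.~Miers, F.~Ruskey, J.~Sawada and M.~Serra,
\textit{The number of irreducible polynomials over ${\rm GF}(2)$ with given trace and subtrace},
J.\ Combin.\ Math.\ Combin.\ Comput.\ \textbf{47} (2003), 31--64.

\bibitem{GV}
G.~van der Geer and M.~van der Vlugt,
\textit{Reed--Muller codes and supersingular curves.~I},
Compositio Math.\ \textbf{84} (1992), No.~3, 333--367.

\bibitem{HKCSS}
A.~R.~Hammons, Jr., P.~V.~Kumar, A.~R.~Calderbank, N.~J.~A.~Sloane and P.~Sol\'e,
\textit{The $\mathbb{Z}_4$-linearity of Kerdock, Preparata, Goethals, and related codes},
IEEE Trans.\ Inform.\ Theory \textbf{40} (1994), No.~2, 301--319.

\bibitem{Ha}
D.~R.~Hayes,
\textit{The distribution of irreducibles in ${\rm GF}[q,x]$},
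Trans.\ Amer.\ Math.\ Soc.\ \textbf{117} (1965), 101--127.

\bibitem{ITT0}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\textit{The $L$-polynomials of van der Geer--van der Vlugt curves in characteristic $2$},
J.\ Lond.\ Math.\ Soc.\ \textbf{113} (2026), No.~3, Article ID e70523.

\bibitem{ITT1}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\textit{Factorization of additive polynomials and van der Geer--van der Vlugt curves in characteristic $2$},
preprint (2026), arXiv:2605.16729.

\bibitem{ITT2}
T.~Ito, D.~Takeuchi and T.~Tsushima,
\textit{Factorizations of linearized polynomials and extremal curves in odd characteristic},
preprint (2026), arXiv:2606.18577.

\bibitem{LN}
R.~Lidl and H.~Niederreiter,
\textit{Finite Fields},
2nd ed., Cambridge Univ.\ Press, 1997.

\bibitem{St}
H.~Stichtenoth,
\textit{Algebraic Function Fields and Codes},
2nd ed., Graduate Texts in Mathematics, vol.~254, Springer, 2009.

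\bibitem{TT}
D.~Takeuchi and T.~Tsushima,
\textit{Gauss sums and van der Geer--van der Vlugt curves},
Bull.\ Lond.\ Math.\ Soc.\ \textbf{56} (2024), No.~2, 602--623.

\bibitem{Ta}
J.~Tate,
\textit{Endomorphisms of abelian varieties over finite fields},
Invent.\ Math.\ \textbf{2} (1966), 134--144.

\bibitem{We}
A.~Weil,
\textit{Numbers of solutions of equations in finite fields},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{55} (1949), 497--508.

\end{thebibliography}
\end{document}
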